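\documentclass[10pt]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\stiff}{{\rm stiff}}
\newcommand{\soft}{{\rm soft}}
\newcommand{\app}{{\rm app}}
\newcommand{\eff}{{\rm eff}}
\newcommand{\macro}{{\rm macro}}
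\newcommand{\Bloch}{{\rm Bloch}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\newcommand{\sg}{\sym\nabla}

\begin{document}

\title{\sc Resolvent asymptotics for critical-contrast elasticity:
a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the $O(\eps^2)$ and $O(\eps)$ norm-resolvent
estimates of Cherednichenko, Kiselev, Vel\v{c}i\'c and \v{Z}ubrini\'c for periodic
elastic media with soft inclusions. It tests the exact and approximating equations
against each other, and it also covers bounded measurable moduli and Lipschitz
interfaces.

\vskip 0.4cm
\noindent{\bf Keywords:} Linear elasticity $\cdot$ Double porosity $\cdot$
Norm-resolvent estimates $\cdot$ Duality

\vskip 0.4cm
\noindent{\bf Mathematics Subject Classification (2020):} Primary 35B27;
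Secondary 47A10, 74B05, 74Q05
\end{abstract}

\tableofcontents

\section{Introduction}

An estimate for the resolvent in the operator norm controls the response of a
composite to all loads at once, and it carries over to spectra. For uniformly
elliptic periodic operators such estimates are classical, see e.g.\ \cite{BS,ZP}.
In the ``double porosity'' setting \cite{ADH,Allaire,Zhikov}, the moduli of the
inclusions are of order $\eps^2$, where $\eps$ is the period. The inclusions then
resonate at frequencies of order one, and an approximating operator has to retain
their internal degrees of freedom.

For the scalar model, an $O(\eps)$ estimate was obtained in \cite{CC} from
asymptotic expansions on the Bloch fibres. An approach through Dirichlet-to-Neumann
(DtN) maps was proposed in \cite{CEK}. Cherednichenko, Kiselev, Vel\v{c}i\'c and
\v{Z}ubrini\'c \cite{CKVZ} developed it for linear elasticity. They obtained an
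$O(\eps^2)$ approximation built on three Steklov modes, an $O(\eps)$ approximation
by an effective operator, and a dispersive description of the stiff component.
Their proof combines boundary triples, $H^2$ regularity, the Kre\u{\i}n and
Schur--Frobenius formulae, and expansions of lift operators and DtN resolvents in
the quasimomentum. Two variational routes to closely related $O(\eps)$ estimates
are also known. Cooper, Kamotski and Smyshlyaev \cite{CKS}, see also \cite{CK},
treat an abstract class of degenerating forms through a hierarchy of approximating
problems. Bonhomme, Duerinckx and Gloria \cite[Remark 1.7(b)]{BDG} use a two-scale
expansion with flux correctors in the physical space. Both works note that their
methods extend to systems, and both go well beyond the problem considered here.

We prove the main results of \cite{CKVZ}, namely Theorems 2.4 and 2.5 there,
directly from the weak formulations. The approximating operator of \cite{CKVZ} is
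a Galerkin approximation, and the Steklov gap makes the discarded part of the
solution $O(\eps^2)$ in $H^1$. The effective operator is compared with the exact
one in a single step, by an identity that involves only the classical cell
corrector. We need no intermediate problems, no further correctors, no
perturbation theory in the quasimomentum, and no distinction between small and
large quasimomenta. The results we quote are the Korn, trace and extension
theorems for $H^1$, the Lax--Milgram lemma, the spectral theorem and the Gelfand
transform.

The individual devices are known. The duality step is of the Aubin--Nitsche type
\cite{Ciarlet}. Comparing resolvents by testing two forms through maps between
their domains is Post's scheme \cite{Post}, applied to homogenisation in
\cite{KP}; a related resolvent identity is used by Senik \cite{Senik}. Putting the
corrector into the test function goes back to Murat and Tartar \cite{MT}. The proof
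of Lemma \ref{korn} by extension and Fourier series follows \cite{CC} and
\cite[Appendix]{CKVZ}. Discarding, at the cost $O(\eps^2)$, a subspace on which the
stiff form is coercive is a step in the method of \cite{CKS}, see also
\cite[Section 3]{CK}; this is the closest precedent for Section \ref{sec_app}. Our
contribution is to recognise the Steklov truncation as a step of this kind, and to
replace the asymptotic analysis behind the $O(\eps)$ estimate by the two identities
\eqref{main_identity} and \eqref{stiff_identity}.

\section{Setup and main results}

\subsection{Notation}

We set $Y:=[0,1)^3$ and $Y':=[-\pi,\pi)^3$. Displacements take values in $\C^3$,
which we omit from the notation for function spaces, and the subscript $\#$
indicates $Y$-periodicity. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to
$L^2(Y)$, and $\langle f\rangle:=\int_Yf$. Functions defined on a part of $Y$ are
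regarded as elements of $L^2(Y)$ via extension by zero. Forms are linear in the
first argument, and $a[u]:=a(u,u)$. The products $c\cdot d$ of vectors and
$\zeta:\zeta'$ of matrices involve no conjugation. For $c\in\C^3$ and $\xi\in\R^3$
we write $c\odot\xi:=\sym(c\otimes\xi)$, so that
\begin{equation}\label{odot}
2|c\odot\xi|^2=|c|^2|\xi|^2+|c\cdot\xi|^2\ge|c|^2|\xi|^2 .
\end{equation}

\subsection{Operator of linear elasticity}

\begin{assumption}\label{ass}
The inclusion $Y_\soft$ is a non-empty open set with Lipschitz boundary $\Gamma$,
its closure lies in $(0,1)^3$, and $Y_\stiff:=(0,1)^3\setminus\overline{Y_\soft}$
is connected. Each of the tensors $\A=\A_\stiff,\A_\soft$ is real and measurable,
has the symmetries $\A_{ijkl}=\A_{jikl}=\A_{klij}$, and satisfies
$\nu|\zeta|^2\le\A\zeta:\overline\zeta\le\nu^{-1}|\zeta|^2$ for some $\nu>0$ and
all symmetric matrices $\zeta$.
\end{assumption}

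In \cite{CKVZ} the interface is $C^{1,1}$ and the moduli are Lipschitz.
Connectedness of $Y_\stiff$ is implicit there, in the unique solvability of the
cell problem.

Let $\A^\eps$ be the $Y$-periodic tensor equal to $\A_\stiff$ on $Y_\stiff$ and to
$\eps^2\A_\soft$ on $Y_\soft$. We study the self-adjoint operator $\cA_\eps$ in
$L^2(\R^3)$ generated by the form
\[
a_\eps(u,v):=\int_{\R^3}\A^\eps(x/\eps)\sg u:\overline{\sg v},\qquad
u,v\in H^1(\R^3).
\]
We write $P^\stiff_\eps$ for multiplication by the indicator function of
$\eps(Y_\stiff+\Z^3)$.

\begin{definition}[Macroscopic operator]
For a symmetric $\zeta\in\C^{3\times3}$, let $N_\zeta\in H^1_\#(Y_\stiff)$ be the
solution with zero mean of
\begin{equation}\label{cell}
\int_{Y_\stiff}\A_\stiff(\zeta+\sg N_\zeta):\overline{\sg w}=0\qquad
\forall w\in H^1_\#(Y_\stiff),
\end{equation}
see Lemma \ref{macro}, and set
\begin{equation}\label{Amacro}
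\A_\macro\zeta:=\int_{Y_\stiff}\A_\stiff(\zeta+\sg N_\zeta).
\end{equation}
The macroscopic operator is $\cA_\macro:=-\operatorname{div}(\A_\macro\sg)$ in
$L^2(\R^3)$. Its symbol is the matrix $L(\xi)$, $\xi\in\R^3$, given by
$L(\xi)c\cdot\overline d=\A_\macro(c\odot\xi):\overline{d\odot\xi}$.
\end{definition}

By \eqref{cell}, one has
$\A_\macro\zeta:\overline{\zeta'}=\int_{Y_\stiff}\A_\stiff(\zeta+\sg N_\zeta):
\overline{(\zeta'+\sg N_{\zeta'})}$. In particular, $\A_\macro$ and $L(\xi)$ are
real and symmetric.

Next, let $\cA_\Bloch$ be the operator $-\operatorname{div}(\A_\soft\sg)$ in
$L^2(Y_\soft)$ with form domain $H^1_0(Y_\soft)$. Let $\eta_k$ be its eigenvalues
and $\varphi_k$ a corresponding real orthonormal basis of eigenfunctions. The
Zhikov function is the matrix $\cB(z)$ defined by
\begin{equation}\label{zhikov}
\cB(z)c:=zc+z^2\sum_{k=1}^\infty
\frac{c\cdot\langle\varphi_k\rangle}{\eta_k-z}\langle\varphi_k\rangle
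=zc+z^2\bigl\langle(\cA_\Bloch-z)^{-1}c\bigr\rangle,\qquad c\in\C^3 .
\end{equation}

\subsection{Main results}

Fix $\sigma>0$ and a compact set $K_\sigma\subset\{z\in\C:|\Im z|\ge\sigma\}$. The
orthogonal projections $\Theta^\app_\eps$, $\Theta^\eff_\eps$ and the self-adjoint
operators $\cA^\app_\eps$, $\cA^\eff_\eps$ acting in their ranges are introduced in
Definitions \ref{def_app} and \ref{def_eff}. We check in the Appendix that they are
the operators of \cite{CKVZ}. The following statements hold under Assumption
\ref{ass}.

\begin{theorem}\label{thm1}
For all $\eps>0$ and $z\in K_\sigma$,
\[
\bigl\|(\cA_\eps-z)^{-1}-\Theta^\app_\eps(\cA^\app_\eps-z)^{-1}\Theta^\app_\eps
\bigr\|_{L^2(\R^3)\to L^2(\R^3)}\le C\eps^2 .
\]
\end{theorem}

\begin{theorem}\label{thm2}
For all $\eps>0$ and $z\in K_\sigma$,
\begin{align*}
{\rm(a)}\quad&\bigl\|(\cA_\eps-z)^{-1}
-\Theta^\eff_\eps(\cA^\eff_\eps-z)^{-1}\Theta^\eff_\eps
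\bigr\|_{L^2(\R^3)\to L^2(\R^3)}\le C\eps,\\[0.3em]
{\rm(b)}\quad&\bigl\|P^\stiff_\eps(\cA_\eps-z)^{-1}P^\stiff_\eps
-P^\stiff_\eps\bigl(\cA_\macro-\cB(z)\bigr)^{-1}P^\stiff_\eps
\bigr\|_{L^2(\R^3)\to L^2(\R^3)}\le C\eps .
\end{align*}
\end{theorem}

In these theorems and in Section \ref{sec_stiff}, the constant $C$ depends only on
$Y_\soft$, $\nu$, $\sigma$ and $\max_{K_\sigma}|z|$. Elsewhere it depends only on
$Y_\soft$ and $\nu$.

\begin{remark}
The statements in \cite{CKVZ} measure the size of $K_\sigma$ by its diameter. We
read this as $\max_{K_\sigma}|z|$, on which the constants in the proofs there
depend. With the diameter taken literally, Theorem \ref{thm1} would be false, see
Section \ref{app_constant}. For Theorems \ref{thm1} and \ref{thm2}\,(a), the
dependence on $z$ is given explicitly by \eqref{dual_bound}, and it agrees with
\cite[Corollary 2.6]{CKVZ}.
\end{remark}

\subsection{Gelfand transform}\label{sec_gelfand}

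We recall the standard reduction to the cell, see e.g.\ \cite{BS} and
\cite[Section XIII.16]{RS}. The map
\[
(\cG_\eps u)(y,\chi):=\Bigl(\frac{\eps}{2\pi}\Bigr)^{3/2}\sum_{l\in\Z^3}
\re^{-\ri\chi\cdot(y+l)}u\bigl(\eps(y+l)\bigr),\qquad y\in Y,\ \chi\in Y',
\]
is unitary from $L^2(\R^3)$ onto $L^2(Y';L^2(Y))$. It turns $\sg$ into
$\eps^{-1}D_\chi$, where
\begin{equation}\label{gauge}
D_\chi u:=\sg u+\ri u\odot\chi
=\re^{-\ri\chi\cdot y}\sg\bigl(\re^{\ri\chi\cdot y}u\bigr).
\end{equation}
Hence $\cA_\eps=\cG_\eps^{-1}\bigl(\int^\oplus_{Y'}\cA_{\chi,\eps}\,d\chi\bigr)\cG_\eps$,
where $\cA_{\chi,\eps}$ is generated by the closed form
\[
t:=\eps^{-2}a^\stiff+a^\soft\quad\text{on }H^1_\#(Y),\qquad
a^{\stiff(\soft)}(u,v):=\int_{Y_{\stiff(\soft)}}\A_{\stiff(\soft)}D_\chi u:
\overline{D_\chi v}.
\]
We suppress the dependence of the forms on $\chi$ and $\eps$. Note that
\begin{equation}\label{soft_bound}
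a^\soft[d+w]^{1/2}\le C\bigl(|\chi||d|+\|w\|_{H^1(Y)}\bigr),\qquad
d\in\C^3,\ w\in H^1_\#(Y).
\end{equation}
The operators $\cA^{\app(\eff)}_\eps$ and $\Theta^{\app(\eff)}_\eps$ are assembled
from their fibres in the same way. The norm of a direct integral is the essential
supremum of the norms of its fibres, so it suffices to prove each estimate on the
cell, uniformly in $\chi\in Y'$.

\section{Variational approach: duality and Korn's inequality}

This section contains the two tools common to both theorems.

\subsection{Duality}

Let $t'$ be a closed non-negative form with domain $V'\subset L^2(Y)$. Denote by
$\Theta$ the orthogonal projection onto the closure of $V'$, and by $\cA'$ the
self-adjoint operator generated by $t'$ in that closure. We consider
$u\in H^1_\#(Y)$, $v\in V'$ and $F,G\in L^2(Y)$ such that
\begin{alignat}{3}
t(u,\phi)&=(F,\phi)\quad&&\forall\phi\in H^1_\#(Y),\qquad
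&&\|u\|+\|F\|\le1,\label{eq_u}\\
t'(\phi,v)&=(\phi,G)\quad&&\forall\phi\in V',\qquad
&&\|v\|+\|G\|\le1.\label{eq_v}
\end{alignat}
Taking $\phi=u$ and $\phi=v$, respectively, gives
\begin{equation}\label{energy}
a^\stiff[u]\le\eps^2,\qquad a^\soft[u]\le1,\qquad t'[v]\le1 .
\end{equation}

\begin{lemma}\label{duality}
Suppose that $|(u,G)-(F,v)|\le\delta$ whenever \eqref{eq_u} and \eqref{eq_v} hold.
Then, for $z$ outside the spectra of $\cA_{\chi,\eps}$ and $\cA'$,
\begin{equation}\label{dual_bound}
\bigl\|(\cA_{\chi,\eps}-z)^{-1}-\Theta(\cA'-z)^{-1}\Theta\bigr\|\le\delta
\Bigl(1+\frac{1+|z|}{\dist(z,\spec\cA_{\chi,\eps})}\Bigr)
\Bigl(1+\frac{1+|z|}{\dist(z,\spec\cA')}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $f,g\in L^2(Y)$ of unit norm, put $u:=(\cA_{\chi,\eps}-z)^{-1}f$,
$v:=(\cA'-\overline z)^{-1}\Theta g$, $F:=f+zu$ and $G:=g+\overline zv$. These
satisfy the equations in \eqref{eq_u} and \eqref{eq_v}. The sums $\|u\|+\|F\|$ and
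$\|v\|+\|G\|$ are bounded by the first and second brackets in \eqref{dual_bound},
respectively. The claim follows by homogeneity, since
\[
\bigl((\cA_{\chi,\eps}-z)^{-1}f-\Theta(\cA'-z)^{-1}\Theta f,\,g\bigr)
=(u,g)-(f,v)=(u,G)-(F,v).\qedhere
\]
\end{proof}

\subsection{Korn's inequality on the stiff component}

Let $Q$ be the orthogonal projection in $L^2(Y_\stiff)$ onto the infinitesimal
rigid motions. Since $Y_\stiff$ is a bounded connected Lipschitz domain, Korn's
inequality \cite[Chapter I, Theorem 2.5]{OSY} gives
$\|u-Qu\|_{H^1(Y_\stiff)}\le C\|\sg u\|_{L^2(Y_\stiff)}$ for $u\in H^1(Y_\stiff)$.
Extend $u-Qu$ to $Y$ by a bounded linear Sobolev extension operator, and extend
$Qu$ as a rigid motion. This defines a bounded linear extension
$E:H^1(Y_\stiff)\to H^1(Y)$ with
\begin{equation}\label{ext}
\|\sg Eu\|\le C\|\sg u\|_{L^2(Y_\stiff)} .
\end{equation}
For $u\in H^1_\#(Y_\stiff)$ we set
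$E_\chi u:=\re^{-\ri\chi\cdot y}E(\re^{\ri\chi\cdot y}u)$. This function equals $u$
on $Y_\stiff$, in particular near $\partial Y$, and so it belongs to $H^1_\#(Y)$.

\begin{lemma}\label{korn}
For $\chi\in Y'$ and $u\in H^1_\#(Y_\stiff)$, write $E_\chi u=m+w$, where
$m:=\langle E_\chi u\rangle$. Then
\begin{gather}
|\chi||m|+\|w\|_{H^1(Y)}\le C\,a^\stiff[u]^{1/2},\label{korn1}\\
\|E_\chi u\|^2_{H^1(Y)}\le C\bigl(a^\stiff[u]+\|u\|^2_{L^2(\Gamma)}\bigr).
\label{korn2}
\end{gather}
\end{lemma}

\begin{proof}
Let $u_k$, $k\in\Z^3$, be the Fourier coefficients of $E_\chi u$, so that $u_0=m$.
Using \eqref{gauge}, \eqref{ext}, \eqref{odot} and the inequality
$|2\pi k+\chi|\ge\pi|k|$, we obtain
\[
C\,a^\stiff[u]\ge2\|D_\chi E_\chi u\|^2
=2\sum_k\bigl|u_k\odot(2\pi k+\chi)\bigr|^2
\ge|\chi|^2|m|^2+\pi^2\sum_{k\ne0}|k|^2|u_k|^2,
\]
which gives \eqref{korn1}. As $m=u-w$ on $\Gamma$, the trace theorem yields
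$|m|\le C(\|u\|_{L^2(\Gamma)}+\|w\|_{H^1(Y)})$, and \eqref{korn2} follows.
\end{proof}

\begin{lemma}\label{macro}
The problem \eqref{cell} has a unique solution with zero mean, and
$\|EN_\zeta\|_{H^1(Y)}\le C|\zeta|$. Furthermore,
$|\xi|^2|c|^2\le C\,L(\xi)c\cdot\overline c$ for all $\xi\in\R^3$, $c\in\C^3$.
\end{lemma}

\begin{proof}
By \eqref{korn1} with $\chi=0$, the form in \eqref{cell} is coercive modulo
constants, so the first claim follows from the Lax--Milgram lemma. The function
$E(\zeta y+N_\zeta)-\zeta y$ is periodic, hence
$\zeta=\langle\sg E(\zeta y+N_\zeta)\rangle$. Now \eqref{ext} gives
$|\zeta|^2\le C\|\zeta+\sg N_\zeta\|^2_{L^2(Y_\stiff)}
\le C\A_\macro\zeta:\overline\zeta$. Take $\zeta=c\odot\xi$ and use \eqref{odot}.
\end{proof}

\section{Fibre problem: \texorpdfstring{$O(\eps^2)$}{second-order} resolvent
asymptotics}\label{sec_app}

In this section we define the approximating operator and prove Theorem \ref{thm1}.

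\subsection{Steklov gap}

Write $(\cdot,\cdot)_\Gamma$ and $\|\cdot\|_\Gamma$ for the inner product and norm
of $L^2(\Gamma)$. By \eqref{korn2}, the form $a^\stiff+(\cdot,\cdot)_\Gamma$ is an
equivalent inner product on $H^1_\#(Y_\stiff)$, and the trace map from this space to
$L^2(\Gamma)$ is compact. The spectral theorem therefore provides the Steklov
eigenvalues $0\le\mu_1\le\mu_2\le\dots$ and eigenfunctions
$\psi_j\in H^1_\#(Y_\stiff)$, which depend on $\chi$ and satisfy
\begin{gather}
(\psi_i,\psi_j)_\Gamma=\delta_{ij},\qquad
a^\stiff(\phi,\psi_j)=\mu_j(\phi,\psi_j)_\Gamma\quad
\forall\phi\in H^1_\#(Y_\stiff),\label{steklov}\\
a^\stiff[\phi]\ge\mu_4\|\phi\|_\Gamma^2\qquad\text{if }
(\phi,\psi_j)_\Gamma=0\text{ for }j=1,2,3.\label{rayleigh}
\end{gather}

\begin{lemma}\label{gap}
If $\phi\in H^1_\#(Y_\stiff)$ and $(\phi,\psi_j)_\Gamma=0$ for $j=1,2,3$, then
$\|E_\chi\phi\|^2_{H^1(Y)}\le C\,a^\stiff[\phi]$.
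\end{lemma}

\begin{proof}
The condition $\langle E_\chi\psi\rangle=0$ consists of three linear equations, so
it holds for some $\psi\in{\rm span}\{\psi_1,\dots,\psi_4\}$ with
$\|\psi\|_\Gamma=1$. The trace theorem, \eqref{korn1} and \eqref{steklov} give
$1\le C\,a^\stiff[\psi]\le C\mu_4$. It remains to combine \eqref{rayleigh} with
\eqref{korn2}.
\end{proof}

\subsection{Approximating operator}

\begin{definition}\label{def_app}
Set $\widehat{\mathcal H}^\stiff_\chi:={\rm span}\{\psi_1,\psi_2,\psi_3\}$, and let
$t^\app$ be the restriction of $t$ to the closed subspace
\[
V^\app:=\bigl\{u\in H^1_\#(Y):\ u|_{Y_\stiff}\in
\widehat{\mathcal H}^\stiff_\chi\bigr\}.
\]
The closure of $V^\app$ in $L^2(Y)$ is
$L^2(Y_\soft)\oplus\widehat{\mathcal H}^\stiff_\chi$. We denote by
$\Theta^\app_\chi$ the orthogonal projection onto it, and by $\cA^\app_{\chi,\eps}$
the self-adjoint operator generated in it by $t^\app$.
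\end{definition}

If $\mu_3=\mu_4$, this involves a choice of eigenfunctions, which is understood to
be measurable in $\chi$ so that the direct integrals are defined. The estimate
below holds for every choice.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let \eqref{eq_u} and \eqref{eq_v} hold with $t'=t^\app$, and set
\[
r:=E_\chi\Bigl(u|_{Y_\stiff}-\sum_{j=1}^3(u,\psi_j)_\Gamma\,\psi_j\Bigr).
\]
Then $u-r\in V^\app$, and $a^\stiff(r,\cdot)$ vanishes on $V^\app$ by
\eqref{steklov}. Hence Lemma \ref{gap}, the equation \eqref{eq_u} with $\phi=r$,
and the bounds \eqref{soft_bound}, \eqref{energy} yield
\[
\|r\|^2_{H^1(Y)}\le C\,a^\stiff[r]=C\,a^\stiff(u,r)
=C\eps^2\bigl((F,r)-a^\soft(u,r)\bigr)\le C\eps^2\|r\|_{H^1(Y)} .
\]
Thus $\|r\|_{H^1(Y)}\le C\eps^2$. Testing \eqref{eq_v} with $u-r$ and \eqref{eq_u}
with $v$, we find
\[
(u,G)-(F,v)=(r,G)+t(u-r,v)-t(u,v)=(r,G)-a^\soft(r,v).
\]
Since $a^\soft[v]\le1$, the modulus of the right-hand side is at most $C\eps^2$.
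Lemma \ref{duality} completes the proof.
\end{proof}

\section{Fibre problem: \texorpdfstring{$O(\eps)$}{first-order} resolvent
asymptotics}\label{sec_eff}

We now prove Theorem \ref{thm2}\,(a). The argument is independent of Section
\ref{sec_app}.

\begin{definition}\label{def_eff}
On $V^\eff:=\C^3\dotplus H^1_0(Y_\soft)\subset H^1_\#(Y)$ consider the form
\[
t^\eff(c+\mathring u,\,d+\mathring v):=\eps^{-2}L(\chi)c\cdot\overline d
+a^\soft(\mathring u,\mathring v),\qquad
c,d\in\C^3,\quad\mathring u,\mathring v\in H^1_0(Y_\soft).
\]
It is closed, by Korn's inequality in $H^1_0(Y_\soft)$. The closure of $V^\eff$ in
$L^2(Y)$ consists of the functions that are constant on $Y_\stiff$. We denote by
$\Theta^\eff_\chi$ the orthogonal projection onto it, and by $\cA^\eff_{\chi,\eps}$
the self-adjoint operator generated in it by $t^\eff$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm2}\,(a)]
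Let \eqref{eq_u} and \eqref{eq_v} hold with $t'=t^\eff$. We apply Lemma \ref{korn}
to $u|_{Y_\stiff}$ and use \eqref{energy}. This gives $u=m+w+\mathring u$, where
$\mathring u\in H^1_0(Y_\soft)$ and
\begin{equation}\label{mw}
|\chi||m|+\|w\|_{H^1(Y)}\le C\eps .
\end{equation}
Write $v=c+\mathring v$, and let $n:=EN_{\ri c\odot\chi}\in H^1_\#(Y)$ be the
corresponding corrector. By \eqref{energy}, both $a^\soft[\mathring v]$ and
$\eps^{-2}L(\chi)c\cdot\overline c$ are at most $1$. The latter is also at most
$|c|$, as it equals $(c,G)$ by \eqref{eq_v}. Lemma \ref{macro} therefore yields
\begin{equation}\label{cn}
|\chi||c|+\|n\|_{H^1(Y)}\le C\eps,\qquad|\chi|^2|c|\le C\eps^2 .
\end{equation}
Testing \eqref{eq_v} with $u-w=m+\mathring u$ and \eqref{eq_u} with $v+n$, we
obtain
\begin{equation}\label{main_identity}
\begin{aligned}
(u,G)-(F,v)&=(w,G)+(F,n)+t^\eff(m+\mathring u,\,c+\mathring v)
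-t(u,\,c+\mathring v+n)\\[0.2em]
&=(w,G)+(F,n)-a^\soft(m+w,\mathring v)-a^\soft(u,c+n)\\
&\qquad-\eps^{-2}\bigl\{a^\stiff(u,c+n)-L(\chi)m\cdot\overline c\bigr\}.
\end{aligned}
\end{equation}
The first four terms in the last expression are $O(\eps)$, by \eqref{soft_bound},
\eqref{energy}, \eqref{mw} and \eqref{cn}.

To estimate the expression in braces, consider the stress
$S:=\A_\stiff(\ri c\odot\chi+\sg n)$. On $Y_\stiff$ one has
\[
\A_\stiff D_\chi(c+n)=S+\A_\stiff(\ri n\odot\chi),\qquad
D_\chi u=\ri m\odot\chi+\sg w+\ri w\odot\chi .
\]
The integral of $(\ri m\odot\chi):\overline S$ over $Y_\stiff$ equals
$L(\chi)m\cdot\overline c$ by \eqref{Amacro}, and that of $\sg w:\overline S$
vanishes by \eqref{cell}. Hence
\begin{equation}\label{stiff_identity}
a^\stiff(u,c+n)-L(\chi)m\cdot\overline c
=\int_{Y_\stiff}(\ri w\odot\chi):\overline S
+\int_{Y_\stiff}\A_\stiff D_\chi u:\overline{\ri n\odot\chi}.
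\end{equation}
In $L^2(Y_\stiff)$, the norms of $w$ and $D_\chi u$ are at most $C\eps$ by
\eqref{mw} and \eqref{energy}. Those of $S$ and $n$ are at most $C|\chi||c|$ by
Lemma \ref{macro}. The modulus of \eqref{stiff_identity} is thus at most
$C\eps|\chi|^2|c|$, which is $O(\eps^3)$ by \eqref{cn}. We conclude that
$|(u,G)-(F,v)|\le C\eps$, and Lemma \ref{duality} completes the proof.
\end{proof}

\begin{remark}
The remarks at the end of \cite[Section 6]{CKVZ} use a slightly different effective
form, with $a^\soft(c+\mathring u,d+\mathring v)$ in place of
$a^\soft(\mathring u,\mathring v)$. The proof covers it too. Indeed, one then has
$a^\soft[v]\le1$ and
$\eps^{-2}L(\chi)c\cdot\overline c=(c,G)-a^\soft(c,v)\le C|c|$, so \eqref{cn} still
holds. The two soft terms in \eqref{main_identity} become
$-a^\soft(w,v)-a^\soft(u,n)=O(\eps)$.
\end{remark}

\section{Analysis on the stiff component}\label{sec_stiff}

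We deduce Theorem \ref{thm2}\,(b) from part (a) by eliminating the displacement of
the inclusion from the effective equation.

\begin{lemma}\label{symbol}
For $z\in K_\sigma$ and $\xi\in\R^3$, the inverse
$\cR(\xi):=(L(\xi)-\cB(z))^{-1}$ exists and $|\cR(\xi)|\le C(1+|\xi|^2)^{-1}$.
\end{lemma}

\begin{proof}
Parseval's identity $\sum_k|c\cdot\langle\varphi_k\rangle|^2=|Y_\soft||c|^2$ and
\eqref{zhikov} give
\[
\cB(z)c\cdot\overline c=z|Y_\stiff||c|^2+\sum_{k=1}^\infty
\frac{z\eta_k}{\eta_k-z}\,\bigl|c\cdot\langle\varphi_k\rangle\bigr|^2,
\qquad\text{where}\quad
\Im\frac{z\eta_k}{\eta_k-z}=\frac{\eta_k^2\,\Im z}{|\eta_k-z|^2}.
\]
Let $p=(L(\xi)-\cB(z))c$. Then
$\sigma|Y_\stiff||c|^2\le|\Im(p\cdot\overline c)|$, so $|c|\le C|p|$. As
$|\cB(z)|\le C$, Lemma \ref{macro} now yields
$|\xi|^2|c|\le C|L(\xi)c|\le C|p|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\,(b)]
On each fibre, $P^\stiff_\eps$ acts as multiplication by the indicator function of
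$Y_\stiff$. Let $f\in L^2(Y)$ vanish on $Y_\soft$, with $\|f\|=1$, and write
$(\cA^\eff_{\chi,\eps}-z)^{-1}\Theta^\eff_\chi f=c+\mathring u$. This function has
norm at most $\sigma^{-1}$ and equals $c$ on $Y_\stiff$, so $|c|\le C$. Testing its
equation with $H^1_0(Y_\soft)$, where we use \eqref{gauge}, and then with
constants, we obtain
\[
\mathring u=z\,\re^{-\ri\chi\cdot y}(\cA_\Bloch-z)^{-1}
\bigl(\re^{\ri\chi\cdot y}c\bigr),\qquad
L(\chi/\eps)c-zc-z\langle\mathring u\rangle=\langle f\rangle .
\]
Since $|\re^{\pm\ri\chi\cdot y}-1|\le C|\chi|$ on $Y$, comparison with
\eqref{zhikov} shows that $|zc+z\langle\mathring u\rangle-\cB(z)c|\le C|\chi|$.
Therefore, by Lemma \ref{symbol},
\[
\bigl|c-\cR(\chi/\eps)\langle f\rangle\bigr|
\le\frac{C|\chi|}{1+|\chi|^2/\eps^2}\le C\eps .
\]
On the other hand, $(\cA_\macro-\cB(z))^{-1}$ is the Fourier multiplier with symbol
$\cR$. Its fibre multiplies the $k$-th Fourier coefficient of $f$ by
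$\cR((2\pi k+\chi)/\eps)$. For $k\ne0$ the norm of this matrix is at most
$C(1+\pi^2/\eps^2)^{-1}\le C\eps$. The image of $f$ is thus within $C\eps$ of
$\cR(\chi/\eps)\langle f\rangle$ in $L^2(Y)$, and hence within $C\eps$ of $c$.
Together with part (a), this proves the claim.
\end{proof}

\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\setcounter{subsection}{0}
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

Here we compare our formulation with that of \cite{CKVZ}. Nothing in the proofs
above depends on this material.

\subsection{Block-operator form of the approximations}

In \cite[Sections 5.3 and 6]{CKVZ} the two fibre operators are written as block
matrices. Both definitions have the following shape. One is given a
three-dimensional space $\widehat{\mathcal E}\subset L^2(\Gamma)$, a lift
$\widehat\Pi:\widehat{\mathcal E}\to L^2(Y)$ and a Hermitian operator
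$\widehat\Lambda$ on $\widehat{\mathcal E}$. The operator maps $u$ to $F$ if and
only if $F$ lies in the range of the corresponding projection and, for some
$g\in\widehat{\mathcal E}$,
\begin{equation}\label{block}
u=(\cA^\soft_{0,\chi})^{-1}\bigl(F|_{Y_\soft}\bigr)+\widehat\Pi g,\qquad
\widehat\Pi^*F=-\widehat\Lambda g .
\end{equation}
Here $\cA^\soft_{0,\chi}$ is generated by $a^\soft$ on $H^1_0(Y_\soft)$, and the
two equations correspond to the two rows of the block matrix.

For the approximating operator, $\widehat{\mathcal E}$ is spanned by the traces of
$\psi_1,\psi_2,\psi_3$. By \eqref{steklov}, these are eigenfunctions of the stiff
DtN map, with eigenvalues $-\mu_j$. The lift $\widehat\Pi g$ has trace $g$ and is
$t$-orthogonal to all functions vanishing on $\Gamma$. The operator
$\widehat\Lambda$ is the compression to $\widehat{\mathcal E}$ of the weighted sum
of the two DtN maps, that is,
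$-(\widehat\Lambda g,h)_\Gamma=t(\widehat\Pi g,\widehat\Pi h)$.

For the effective operator, $\widehat{\mathcal E}$ consists of constants,
$\widehat\Pi$ extends them as constants, and
$\widehat\Lambda=\eps^{-2}\Lambda^{\rm hom}_\chi$. To define
$\Lambda^{\rm hom}_\chi$, the problem \eqref{cell} with $\zeta=\ri g\odot\chi$ is
solved in \cite[Section 4.3]{CKVZ} in two stages: first for test functions
vanishing on $\Gamma$, and then for harmonic lifts. The number
$-(\Lambda^{\rm hom}_\chi g,h)_\Gamma$ is the inner product of the resulting stress
with the sum of $\ri h\odot\chi$ and a periodic symmetric gradient. By \eqref{cell}
and \eqref{Amacro}, it equals $L(\chi)g\cdot\overline h$.

In both cases, therefore,
$V^{\app(\eff)}=H^1_0(Y_\soft)\dotplus\widehat\Pi\widehat{\mathcal E}$ and
\[
t^{\app(\eff)}\bigl(\mathring u+\widehat\Pi g,\,\mathring v+\widehat\Pi h\bigr)
=a^\soft(\mathring u,\mathring v)-(\widehat\Lambda g,h)_\Gamma .
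\]
Testing the equation $t^{\app(\eff)}(u,\cdot)=(F,\cdot)$ separately with
$\mathring v$ and with $\widehat\Pi h$ gives exactly \eqref{block}. So Definitions
\ref{def_app} and \ref{def_eff} produce the operators of \cite{CKVZ}.

\subsection{Dependence on the spectral parameter}\label{app_constant}

We show that the constant in Theorem \ref{thm1} cannot be bounded in terms of
$\sigma$ and ${\rm diam}(K_\sigma)$ alone. Fix a four-dimensional subspace of
$C_c^\infty(Y_\stiff)$. Choose in it, measurably in $\chi$, a unit vector
orthogonal in $L^2$ to $\widehat{\mathcal H}^\stiff_\chi$. Applying $\cG_\eps^{-1}$
and normalising, we obtain a unit vector $f\in L^2(\R^3)$ with
$\Theta^\app_\eps f=0$ and $a_\eps[f]\le C\eps^{-2}$. At least half of its spectral
measure with respect to $\cA_\eps$ lies in $[0,2C\eps^{-2}]$. For $\eps\le1$, some
interval $[\lambda,\lambda+1]$ therefore has measure at least $C^{-1}\eps^2$, and
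then $\|(\cA_\eps-\lambda-\ri)^{-1}f\|_{L^2(\R^3)}\ge C^{-1}\eps$. This excludes a
uniform $O(\eps^2)$ bound over the sets $K_1=\{\lambda+\ri\}$, all of which have
diameter zero.

\end{document}
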